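# Optimal Settings and Copies for Low-rank Pauli Tomography without Restricted Isometry

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of a rank-$r$ state in dimension $D=2^n$ from $K$ random Pauli observables, each measured $M$ times. Qin, Jameson, Gong, Wakin and Zhu proved that the second-order critical points of a factorized least-squares loss have squared Frobenius error $O(D^2r\log D/(KM))$, provided that $K\gtrsim Dr\log^6D$ and $M\lesssim K/n$. We reduce the number of settings to $(1+\eta)\,2Dr\ln(Dr)$ for any fixed $\eta>0$, allow every $M$, and remove the logarithm from the error. Our estimator is built from arbitrary second-order critical points of $O(\log n)$ overparameterized least-squares problems. We show that its error is minimax optimal. When $r\le D/2$ is a power of two, the number of settings is also optimal, including its leading constant: below it, the worst-case error of every estimator decays no faster than $M^{-1/4}$.

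## 1 Introduction

Quantum state tomography with Pauli observables consumes two resources. The apparatus is configured $K$ times, and each configuration is used on $M$ copies of the state. Since reconfiguration can be expensive, one would like to minimize both $K$ and $KM$.

Qin et al. [1] analyzed this allocation for low-rank states through the restricted isometry property (RIP). At fixed $KM$, their bound is best when $M=1$. It does not show how far $K$ can be reduced before accuracy is actually lost.

> **Question:** How many random Pauli settings are needed to attain the optimal error for every number of repetitions $M$?

**Main results.** For $n$ qubits and $D=2^n$, the answer is
$$K_\star=2Dr\ln(Dr).$$

**Theorem 1** (informal version of Theorems 2–4). *Fix $\eta\in(0,1]$ and a state of rank at most $r$. Suppose that*
$$K\ge(1+\eta)K_\star,\qquad KM\ge C_\eta D^2r/\epsilon^2 .$$
*With high probability, an estimator built from arbitrary second-order critical points of $O(\log n)$ factorized least-squares problems has Frobenius error at most $\epsilon$. For $\epsilon\lesssim r^{-1/2}$, this number of copies is optimal up to a constant. If $r\le D/2$ is a power of two and $K\le(1-\eta)K_\star$, no estimator attains this rate for all $M$.*

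| | Settings $K$ | Repetitions $M$ | Copies $KM$ |
|---|---|---|---|
| [1] | $CDrn^6$ | $O(K/n)$ | $O(D^2rn/\epsilon^2)$ |
| This paper | $(1+\eta)\,2Dr\ln(Dr)$ | any | $O(D^2r/\epsilon^2)$ |

The measurement model is that of [1], and we assume nothing about the nonzero eigenvalues. The estimator differs in three ways: it has a trace penalty, its factor has up to $r\,\mathrm{poly}(n)$ columns, and it reserves a small fraction of the settings for refinement.

**Related works.** Compressed sensing tomography originates in [2]. Gross [3] proved that $O(Dr\log D)$ *noiseless* Pauli coefficients determine a fixed state, and that the logarithm is necessary. Near-optimal guarantees under noise have relied on Liu's RIP theorem [4], which uses $O(Dr\log^6D)$ settings. This applies to [1], to the recent review [6], and to Flammia et al. [5], whose copy bound does not restrict $M$ but has a factor $\log D$. For Gaussian noise, a log-free bound under the RIP appears in [4].

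Koltchinskii and Xia [7, 8] determined the minimax rates in trace regression models of tomography up to logarithms. Theorem 4(a) is a version of their lower bound for repeated binary outcomes. Other approaches measure every Pauli observable [9] or depend on the condition number [10]. Order-optimal exact recovery from sampled matrix entries is treated in [11]. To our knowledge, the optimal noisy rate has not previously been obtained from $O(Dr\log D)$ Pauli settings for all $M$.

Several of our tools come from earlier work.

- Lemma 1 uses the comparison of random Pauli sums with Gaussian matrices from [17]. See [18] for the removal of a similar logarithm in matrix completion.
- Lemma 2 is a matrix analogue of the weak RIP of Candès and Plan [12].
- Lemma 3 runs the golfing scheme [3] as a randomized Kaczmarz iteration [14] and uses a self-normalized martingale bound [15, 16].
- McRae [13] combined dual certificates with overparameterization to study phase retrieval landscapes. Theorem 2 follows this general strategy.
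- The final projection step is analyzed as in [8].

### 1.1 Notation

The spectral, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $\langle X,Y\rangle=\operatorname{tr}(X^{\rm H}Y)$. The Frobenius projection onto the set of density matrices is $\mathcal P$.

We fix $\eta\in(0,1]$ and assume throughout that $n\ge n_0(\eta)$. The positive constants $c,C$ depend only on $\eta$ and may change from line to line. Put
$$\nu=\frac{D}{\sqrt{KM}},\qquad \kappa=1+\sqrt{\frac{Drn^6}{K}} .$$
Since $K_\star\ge Drn$, we have $\kappa\le1+n^{5/2}$ whenever $K\ge K_\star$.

## 2 Preliminary

**Pauli observable measurements.** Let $\rho^\star$ be a fixed state of rank at most $r$, where $1\le r\le D$. The settings $A_1,\dots,A_K$ are drawn independently and uniformly from the $D^2$ Pauli matrices. Measuring $A_k$ gives a $\pm1$ outcome with mean $\langle A_k,\rho^\star\rangle$. Let $\hat y_k$ be the average of $M$ independent outcomes, and let $e_k=\hat y_k-\langle A_k,\rho^\star\rangle$.

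For a uniform Pauli matrix $A$ and Hermitian $X$,
$$A^2=I,\qquad \mathbb E\,\langle A,X\rangle A=X/D,\qquad \mathbb E\,\langle A,X\rangle^2=\|X\|_F^2/D. \tag{1}$$

**Tangent space.** Let $P$ be a rank-$r$ projector whose range contains that of $\rho^\star$, and let $Q=I-P$. For Hermitian $X$, write $X_\perp=QXQ$ and $X_T=X-X_\perp$. The real space $T=\{X:X_\perp=0\}$ has dimension at most $2Dr$, and
$$\|X_T\|_F^2=\|PX\|_F^2+\|QXP\|_F^2\le2r\|X\|^2. \tag{2}$$
If $\sigma$ is a state, then $\Delta=\sigma-\rho^\star$ is traceless and has at most $r$ negative eigenvalues. Hence
$$\|\Delta\|_1\le\min\{2,\ 2\sqrt r\|\Delta\|_F,\ 2r\|\Delta\|\}. \tag{3}$$

**Statistical error.** The following bound has no dimensional logarithm and holds for every $M$.

**Lemma 1.** *Consider $m\ge D$ random settings. Let $\Pi$ be an orthogonal projector on $\mathbb R^m$ that may depend on the settings but not on the outcomes. With probability at least $1-2D^{-2}$,*
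$$\Big\|\sum_{k=1}^m(\Pi e)_kA_k\Big\|\le C\sqrt{\frac mM},\qquad \|\Pi e\|_2\le C\sqrt{\frac{\operatorname{rank}\Pi+n}{M}} .$$

The proof is in Appendix A. Substituting the case $\Pi=I$ for Lemma 2 of [1] already removes the factor $\log D$ and the condition $M\lesssim K/n$ from the guarantees of that paper. Reducing $K$ requires the rest of our argument.

## 3 Recovery Guarantee without Restricted Isometry

### 3.1 The factorized objective

For $U\in\mathbb C^{D\times p}$, define
$$f(U)=\frac D{2K}\sum_{k=1}^K\big(\langle A_k,UU^{\rm H}\rangle-\hat y_k\big)^2+\frac1{2r}\big(\|U\|_F^2-1\big)^2. \tag{4}$$
The first term is the loss of [1]. The second uses the known value $\operatorname{tr}\rho^\star=1$. We write
$$\mathcal LX=\sqrt{D/K}\,\big(\langle A_k,X\rangle\big)_{k\le K},\qquad |X|_{\mathcal L}^2=\|\mathcal LX\|_2^2+\frac{(\operatorname{tr}X)^2}{r}.$$

Two properties replace the RIP. Both refer to the tangent space of the fixed target.

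**Lemma 2** (Weak isometry). *If $K\ge(1+\eta)K_\star$, then with probability at least $1-D^{-c}$ every Hermitian $X$ satisfies*
$$\|\mathcal LX\|_2\le C\Big(\|X\|_F+\frac{\kappa}{\sqrt r}\|X\|_1\Big), \tag{5}$$
$$\|X\|_F\le C\Big(\|\mathcal LX\|_2+\frac{\kappa}{\sqrt r}\|X_\perp\|_1\Big). \tag{6}$$

**Lemma 3** (Mass outside the support). *If $K\ge(1+\eta)K_\star$, then with probability at least $1-D^{-c}$ every Hermitian $H$ with $H_\perp\succeq0$ satisfies*
$$\|H_\perp\|_1\le C\sqrt r\,|H|_{\mathcal L}. \tag{7}$$

The proofs are in Appendices B and C.

### 3.2 Global landscape analysis

A *second-order critical point* has zero gradient and positive semidefinite Hessian with respect to the real and imaginary parts of $U$. This is equivalent to the Wirtinger definition in [1], and it includes all local minima.

**Theorem 2.** *Let $K\ge(1+\eta)K_\star$, $M\ge1$ and $p\ge\min\{D,\ C_1\kappa(r+\kappa^2)\}$, where $C_1=C_1(\eta)$ is sufficiently large. With probability at least $1-D^{-c}$, both of the following hold.*

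*(a) Every second-order critical point $U$ of $f$ satisfies*
$$\|UU^{\rm H}-\rho^\star\|_F\le C\kappa\sqrt{\frac{D^2r}{KM}} .$$

*(b) For every Hermitian $B$ and $\mu\in(0,1]$, every second-order critical point of $f(U)+\frac\mu2\|UU^{\rm H}-B\|_F^2$ satisfies, with $E=B-\rho^\star$,*
$$\|UU^{\rm H}-\rho^\star\|_F^2\le\|E_T\|_F^2+Cr\Big(\frac{\nu^2}{\mu}+\mu\|E\|^2\Big).$$

The proof is in Appendix D.

In the range $K\gtrsim Drn^6$ of [1], we have $\kappa=O(1)$. Part (a) then gives the optimal error with $O(r)$ columns. Closer to $K_\star$, it loses a factor of at most $O(n^{5/2})$. We next use part (b) to remove this factor.

## 4 Refinement with Linear Convergence

Let $J=1+\lceil\log_2\kappa\rceil=O(\log n)$. Reserve disjoint batches $\mathcal B_1,\dots,\mathcal B_J$ of the settings, with sizes
$$m_j=\lfloor\eta K/(8j^2)\rfloor .$$
They contain fewer than $\eta K/4$ settings in total. Let $f_0$ be the objective (4) formed from the remaining settings. For a small constant $\mu_0=\mu_0(\eta)$, the estimator is defined as follows.

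1. Take a second-order critical point $U$ of $f_0$, and set $\rho_{J+1}=\mathcal P(UU^{\rm H})$.
2. For $j=J,\dots,1$, form
$$B_j=\rho_{j+1}+\frac D{m_j}\sum_{k\in\mathcal B_j}\big(\hat y_k-\langle A_k,\rho_{j+1}\rangle\big)A_k .$$
If $j\ge2$, take a second-order critical point $U$ of $f_0(U)+\frac{\mu_0}{2j^4}\|UU^{\rm H}-B_j\|_F^2$, and set $\rho_j=\mathcal P(UU^{\rm H})$.
3. Output $\hat\rho=\mathcal P(B_1)$.

The objectives are coercive, so such points exist. They may be selected by any rule that does not look at batches not yet used. The measurements themselves remain nonadaptive.

**Theorem 3.** *Under the assumptions of Theorem 2, with probability at least $1-D^{-c}-\exp(-cK/(Dr\ln^2n))$,*
$$\|\hat\rho-\rho^\star\|\le C\nu,\qquad \|\hat\rho-\rho^\star\|_F^2\le C\min\{r\nu^2,\nu,1\},\qquad \|\hat\rho-\rho^\star\|_1\le Cr\nu .$$

The proof is in Appendix E. Each round halves the error, up to a noise term. A round needs only about $Dr$ fresh settings to do so, because the leading term in Theorem 2(b) involves only the tangent part of $E$.

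## 5 Lower Bounds

**Theorem 4.** *Consider any estimator $\hat\rho$ based on $(A_k,\hat y_k)_{k\le K}$. In each case below, there is a state $\rho^\star$ of rank at most $r$ for which the inequality holds with probability at least $0.9$.*

*(a) For all $K$ and $M$,*
$$\|\hat\rho-\rho^\star\|_F^2\ge c\min\{r\nu^2,\nu,1\}.$$

*(b) If $r\le D/2$ is a power of two, $K\le(1-\eta)K_\star$ and $r\nu\le1$, then*
$$\|\hat\rho-\rho^\star\|_F^2\ge c\,\nu\,e^{-K/(2Dr)}\ge c\,\nu\,(Dr)^{\eta-1}.$$

*(c) If $r$ is a power of two, $D/r\ge C$ and $K\le(1-\eta)Dr\log_2(D/r)$, then $\|\hat\rho-\rho^\star\|_1\ge1$.*

The proof is in Appendix F. Part (c) adapts the stabilizer example of Gross [3].

**Settings versus repetitions.** Above $K_\star$, Theorems 3 and 4(a) match. Every allocation of a fixed budget $KM$ is then optimal up to a constant, so taking $M=1$ does not improve the rate.

Below $K_\star$, some tangent directions are missed by all the settings. By part (b), the squared error then exceeds $r\nu^2$ by a factor that grows at least like $\sqrt M$. For ranks that are not powers of two, rounding $r$ down locates the threshold within a factor $2+o(1)$.

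## 6 Conclusion

For a fixed rank-$r$ state, $(1+\eta)\,2Dr\ln(Dr)$ random Pauli settings give the minimax error for every number of repetitions. Arbitrary second-order critical points of factorized objectives suffice to attain it.

Three questions remain open. We have not shown that $p=r$ columns suffice at this threshold. We have not bounded the number of gradient steps needed within a round, although each objective is convex in $UU^{\rm H}$, so for $p=D$ each round is a semidefinite program. Finally, the sharp constant concerns guarantees valid for all $M$. At constant accuracy for pure states, our bounds leave a gap between $D\log_2D$ and $2D\ln D$.

## Appendix A. Proof of Lemma 1

Let $q=2n$, and let $g\in\mathbb R^m$ be a standard Gaussian vector.

**Reduction to Gaussian coefficients.** Condition on the settings, and let $\Psi$ be convex. None of the following replacements decreases $\mathbb E\Psi(\Pi e)$.

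1. Replace each centered outcome by the difference of two independent outcomes, using Jensen's inequality.
2. Replace this symmetric variable, which is bounded by $2$, by $2\varepsilon$ with $\varepsilon$ a random sign.
3. Replace $\varepsilon$ by $\sqrt{\pi/2}$ times a standard Gaussian, using Jensen's inequality conditionally on its sign.

Since also $\Pi g=\mathbb E[g\mid\Pi g]$, we obtain
$$\mathbb E\Psi(\Pi e)\le\mathbb E\Psi\big(\sqrt{2\pi/M}\,\Pi g\big)\le\mathbb E\Psi\big(\sqrt{2\pi/M}\,g\big).$$
The $L^q$ norm of $\|\Pi g\|_2$ is at most $\sqrt{\operatorname{rank}\Pi+q}$. As $2^{-q}=D^{-2}$, Markov's inequality gives the second claim.

Define $\|X\|_{(q)}=(\mathbb E\operatorname{tr}|X|^q/D)^{1/q}$. Since $D^{1/q}=\sqrt2$, the first claim follows in the same way once we show that $\|\sum_kg_kA_k\|_{(q)}\le C\sqrt m$.

**Lindeberg replacement.** Let $G_1,\dots,G_m$ be independent copies of $D^{-1}\sum_Wg_WW$, where $W$ ranges over the Pauli matrices and the $g_W$ are independent standard Gaussians. These are GUE matrices with entry variance $1/D$, so $\|G_k\|_{(q)}\le C_0$ for an absolute constant $C_0\ge1$.

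The matrices $G_k$ and $g_kA_k$ have symmetric distributions and the same covariance. Both have $\|\cdot\|_{(q)}$ at most $R=\max\{C_0,\sqrt q\}$. Put
$$S_j=\sum_{k\le j}g_kA_k+\sum_{k>j}G_k,\qquad a=\max_j\|S_j\|_{(q)} .$$
Deleting a summand does not increase this norm, by Jensen's inequality.

Expand $\operatorname{tr}S_j^q$ and $\operatorname{tr}S_{j-1}^q$ in the $j$th summand. Words that contain it at most three times have equal expectations. Bounding the other words by the noncommutative Hölder inequality and summing over $j$ gives
$$a^q\le(C_0\sqrt m)^q+2m\sum_{l=4}^q\frac{(qR)^l}{l!}a^{q-l}.$$
If $a>2C_0\sqrt m$, division by $a^q$ yields $1\le2^{-q}+O(n^6/m)$. This is false for $m\ge D$ and large $n$. Hence $a\le2C_0\sqrt m$. ∎

## Appendix B. Proof of Lemma 2

Facts (G1)–(G5) are stated in Appendix G.

**The tangent space.** Let $\mathcal L_T$ be the restriction of $\mathcal L$ to $T$. By (1) and (2), $\mathcal L_T^*\mathcal L_T$ has mean equal to the identity and is a sum of independent positive operators of norm at most $2Dr/K$.

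Choose $c_0\in(0,1)$ with $(1-c_0+c_0\ln c_0)(1+\eta)\ge1+\eta/2$. By (G1), $\mathbb E\|\mathcal L_T\|^2\le4$, and with probability at least $1-2(Dr)^{-\eta/2}$,
$$\|\mathcal LZ\|_2^2\ge c_0\|Z\|_F^2\quad\text{for all }Z\in T. \tag{8}$$

**Matrices of small trace norm.** For a small constant $\theta\in(0,1)$, put $s=\theta^2K/(Dn^6)$ and
$$\mathcal U=\{X\text{ Hermitian}:\|X\|_F\le1,\ \|X\|_1\le\sqrt s\}.$$
Define
$$\alpha_1=\sup_{X\in\mathcal U}\big|\|\mathcal LX\|_2^2-\|X\|_F^2\big|,\qquad 
\alpha_2=\sup_{X\in\mathcal U,\ Z\in T,\ \|Z\|_F\le1}\big|\langle\mathcal LX,\mathcal LZ\rangle-\langle X,Z\rangle\big| .$$
The set $\mathcal L\mathcal U\subset\mathbb R^K$ has Euclidean radius at most $R=\sqrt{1+\alpha_1}$. By (G3), its entropy integral in $\ell_\infty$ is at most $C\sqrt{Ds/K}\,n^3=C\theta$.

For $x,x'\in\mathcal L\mathcal U$ we have $\|(x_k^2-x_k'^2)_k\|_2\le2R\|x-x'\|_\infty$. Symmetrization and Dudley's inequality give $\mathbb E\alpha_1\le C\theta\sqrt{1+\mathbb E\alpha_1}$, so $\mathbb E\alpha_1\le C\theta$.

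Symmetrization with a vector $\varepsilon$ of random signs also gives
$$\mathbb E\alpha_2\le2\,\mathbb E\sup_{x\in\mathcal L\mathcal U}\|\mathcal L_T^*\operatorname{diag}(x)\varepsilon\|_F .$$
By (2), the maps $\mathcal L_T^*\operatorname{diag}(x)$ have Hilbert–Schmidt norm at most $\sqrt{2Dr/K}\,R$. Their entropy integral in operator norm is at most $C\theta\|\mathcal L_T\|$. Applying (G4) conditionally on the settings gives $\mathbb E\alpha_2\le C(n^{-1/2}+\theta)$.

In both empirical processes, the summands are bounded by $n^{-3}$ and their second moments sum to at most $Ds/K\le n^{-6}$. Put $\delta=c_0/4$ and take $\theta$ small enough. By (G5), $\alpha_1,\alpha_2\le\delta$ with probability at least $1-2D^{-2}$.

**Conclusion.** We have $s^{-1/2}\le C\kappa/\sqrt r$. Rescaling $X$ into $\mathcal U$ and using $\alpha_1\le1$ proves (5).

For (6), let $u=\max\{\|X_\perp\|_F,\|X_\perp\|_1/\sqrt s\}$. Using (8) and $\langle X_T,X_\perp\rangle=0$,
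$$\begin{aligned}\|\mathcal LX\|_2^2&\ge c_0\|X_T\|_F^2-2\delta u\|X_T\|_F+\|X_\perp\|_F^2-\delta u^2\\&\ge(c_0-2\delta)\|X\|_F^2-2\delta\|X_\perp\|_1^2/s .\end{aligned}$$
This proves (6). ∎

## Appendix C. Proof of Lemma 3

We construct a dual certificate one setting at a time. Put $L=K/(Dr)$, so that $2\ln(Dr)\le(1-\eta/2)L$. Define $v$ by
$$1/v=2\ln D+\eta L/4 .$$
Start from $Z_0=P$, and write $z_k=\|Z_k\|_F$. For $k=1,\dots,K$, set
$$w_k=\frac{\sqrt r\,z_{k-1}}{v},\quad h_k=\frac1{2r+w_k},\quad \lambda_k=h_k\langle A_k,Z_{k-1}\rangle,\quad Z_k=Z_{k-1}-\lambda_k(A_k)_T .$$
Then $Z_k\in T$, and $Y_k=\sum_{i\le k}\lambda_iA_i$ satisfies $(Y_k)_T=P-Z_k$. Since $h_k\|(A_k)_T\|_F^2<1$, every $z_k$ is positive. By (2),
$$z_k^2\le z_{k-1}^2-2h_k(1-rh_k)\langle A_k,Z_{k-1}\rangle^2. \tag{9}$$
Below, $\mathbb E_{k-1}$ denotes expectation given $A_1,\dots,A_{k-1}$.

**The residual is small.** Let $\xi_k=\langle A_k,Z_{k-1}\rangle^2/z_{k-1}^2$. Then $0\le\xi_k\le2r$ and $\mathbb E_{k-1}\xi_k=1/D$. Chernoff's bound, applied through successive conditioning, gives $\sum_k\xi_k\ge(1-\eta/8)rL$ with probability at least $1-e^{-\eta^2L/256}$.

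By (9), $z_k\le z_{k-1}\big(1-h_k(1-rh_k)\xi_k\big)$. The function $\Phi(z)=\sqrt r\,z/v+4r\ln z$ is increasing and concave, so
$$\Phi(z_{k-1})-\Phi(z_k)\ge\frac{(w_k+4r)(w_k+r)}{(w_k+2r)^2}\,\xi_k\ge\xi_k .$$
Summing over $k$ and dividing by $r$,
$$4\ln z_K\le1/v+2\ln r-(1-\eta/8)L\le-\eta L/8 .$$
Thus $z_K\le D^{-\eta/16}$.

**The coefficients are small.** Again by (9),
$$\lambda_k^2\le\frac{z_{k-1}^2-z_k^2}{2(r+w_k)}\le\frac v{\sqrt r}(z_{k-1}-z_k).$$
Hence, deterministically,
$$\sum_k\lambda_k^2\le v\le\frac{4Dr}{\eta K}. \tag{10}$$
Also $\lambda_k^2\le2rz_{k-1}^2/w_k^2=2v^2$.

Let $V_k=\sum_{i\le k}\mathbb E_{i-1}\lambda_i^2$ and $\gamma=\eta/32$. For $t>0$, the inequality $e^{-tu}\le1-(1-e^{-t})u$ on $[0,1]$ implies
$$\mathbb E\exp\Big(\frac{(1-e^{-t})V_K-t\sum_k\lambda_k^2}{2v^2}\Big)\le1 .$$
Taking $t=\ln(1+\gamma)$ and using (10) gives
$$\mathbb P\big(V_K>(1+\gamma)v\big)\le e^{-\gamma^2/(8v)}\le D^{-c}.$$

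**The normal part is below $Q$.** By (1), $\mathbb E_{k-1}\lambda_k(A_k)_\perp=h_k(Z_{k-1})_\perp/D=0$. We use Delyon's inequality $e^{x-x^2/6}\le1+x+x^2/3$, valid for all real $x$ [15]. Applied to eigenvalues, it gives
$$\mathbb E_{k-1}\Big[e^{-t^2\lambda_k^2/6}\,e^{t\lambda_k(A_k)_\perp}\Big]\preceq\exp\Big(\frac{t^2}3\mathbb E_{k-1}\lambda_k^2\Big)I .$$
By the Golden–Thompson inequality,
$$\exp\Big(-\frac{t^2}6\sum_{i\le k}\lambda_i^2-\frac{t^2}3V_k\Big)\operatorname{tr}e^{t(Y_k)_\perp}$$
is therefore a supermartingale with initial value $D$. Using (10) and optimizing $t$,
$$\mathbb P\Big(\lambda_{\max}\big((Y_K)_\perp\big)\ge1-\gamma,\ V_K\le(1+\gamma)v\Big)\le D\exp\Big(-\frac{(1-\gamma)^2}{2(1+\gamma)v}\Big)\le D^{-\eta/8}.$$
The last step uses $1/v\ge2(1+\eta/4)\ln D$ and $(1-3\gamma)(1+\eta/4)\ge1+\eta/8$.

**Correction.** Assume also that (5) and (6) hold. By (6), $\mathcal L$ is bounded below on $T$. There is thus a vector $\lambda'$ with $(\mathcal L^*\lambda')_T=Z_K$ and $\|\lambda'\|_2\le Cz_K$. Applying (5) to rank-one projectors gives $\|\mathcal L^*\lambda'\|\le C\kappa z_K\le\gamma/2$.

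Let $b=\sqrt{K/D}\,\lambda+\lambda'$ and $Y=\mathcal L^*b=Y_K+\mathcal L^*\lambda'$. Then
$$Y_T=P,\qquad Y_\perp\preceq(1-\gamma/2)Q,\qquad \|b\|_2\le C\sqrt r .$$
If $H_\perp\succeq0$, it follows that
$$\frac\gamma2\|H_\perp\|_1\le\langle I-Y,H\rangle=\operatorname{tr}H-\langle b,\mathcal LH\rangle\le C\sqrt r\,|H|_{\mathcal L}.\qquad∎$$

## Appendix D. Proof of Theorem 2

Work on the events of Lemmas 2 and 3. For any $U$, the matrix $H=UU^{\rm H}-\rho^\star$ has $H_\perp\succeq0$. By (6) and (7),
$$\|H\|_F\le C\kappa|H|_{\mathcal L}. \tag{11}$$

**The noise term.** Let $w=\sqrt{D/K}\,e$, and let $\Pi$ project onto $\mathcal L(T)$. Apply Lemma 1 to $\Pi$ and to $I-\Pi$. With probability at least $1-4D^{-2}$, we have $\|\Pi w\|_2\le C\sqrt r\,\nu$ and $\|\mathcal L^*(I-\Pi)w\|\le C\nu$. Since $(I-\Pi)\mathcal LH_T=0$, inequality (7) gives
$$\langle w,\mathcal LH\rangle=\langle\Pi w,\mathcal LH\rangle+\langle\mathcal L^*(I-\Pi)w,H_\perp\rangle\le C\sqrt r\,\nu\,|H|_{\mathcal L}. \tag{12}$$
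The rest of the proof is deterministic. We treat (a) as the case $\mu=0$.

**Second-order conditions.** The gradient of the objective with respect to $UU^{\rm H}$ is
$$S=\mathcal L^*(\mathcal LH-w)+\frac{\operatorname{tr}H}rI+\mu(H-E).$$
At a second-order critical point, $SU=0$. Moreover, every direction $\dot U$ satisfies, with $X=U\dot U^{\rm H}+\dot UU^{\rm H}$,
$$\langle S,\dot U\dot U^{\rm H}\rangle+\tfrac12\big(|X|_{\mathcal L}^2+\mu\|X\|_F^2\big)\ge0 .$$
Let $\beta$ be the smallest eigenvalue of $U^{\rm H}U$, with unit eigenvector $u$. Take $\dot U=xu^{\rm H}$ for an arbitrary unit vector $x$. Then $X$ has rank at most two and $\|X\|_F^2\le4\beta$. By (5),
$$S\succeq-C(1+\kappa^2/r)\,\beta I. \tag{13}$$

We claim that
$$\langle S,H\rangle\le\tfrac12|H|_{\mathcal L}^2. \tag{14}$$
Note that $\langle S,H\rangle=-\langle S,\rho^\star\rangle$. If $p\ge D$, then either $\beta=0$ or $U$ is invertible and $S=0$. In both cases $S\succeq0$, which gives (14).

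Otherwise $p\ge C_1\kappa(r+\kappa^2)$. The kernel of $PU$ has dimension at least $p-r$, and $U=QU$ on it. Therefore
$$(p-r)\beta\le\|QU\|_F^2=\|H_\perp\|_1 .$$
Let $Q_U$ project onto the orthogonal complement of the range of $U$, so that $S=Q_USQ_U$. The matrix $Q_U\rho^\star Q_U=-Q_UHQ_U$ is positive semidefinite with rank at most $r$. Its trace is thus at most $\sqrt r\|H\|_F$. By (13), (7) and (11),
$$\langle S,H\rangle\le C\Big(1+\frac{\kappa^2}r\Big)\frac{\|H_\perp\|_1}{p-r}\sqrt r\|H\|_F\le\frac{C\kappa(r+\kappa^2)}{p-r}|H|_{\mathcal L}^2 .$$
This proves (14) when $C_1$ is large.

**Conclusion.** Expanding $\langle S,H\rangle$ in (14) and using (12) and (7) gives
$$\tfrac12|H|_{\mathcal L}^2+\mu\|H\|_F^2\le C\sqrt r\,(\nu+\mu\|E\|)\,|H|_{\mathcal L}+\mu\|E_T\|_F\|H\|_F .$$
For $\mu=0$ we get $|H|_{\mathcal L}\le C\sqrt r\,\nu$, and (11) proves (a). For $\mu>0$, applying $xy\le(x^2+y^2)/2$ to both products proves (b). ∎

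## Appendix E. Proof of Theorem 3

The objective $f_0$ uses at least $(1-\eta/4)K\ge(1+\eta/2)K_\star$ settings. Theorem 2 applies to it with $\eta/2$ in place of $\eta$, while $\nu$ and $\kappa$ change by bounded factors. We take $C_1$ large enough for this application. For large $n$, we also have $m_j\ge cK/j^2\ge D$ for all $j\le J$.

Put $d_j=\|\rho_j-\rho^\star\|_F$. Fix $j$ and condition on $\Delta=\rho_{j+1}-\rho^\star$, which is independent of batch $j$. Then
$$E_j:=B_j-\rho^\star=F_j+\frac D{m_j}\sum_{k\in\mathcal B_j}e_kA_k,\qquad F_j=\Delta-\frac D{m_j}\sum_{k\in\mathcal B_j}\langle A_k,\Delta\rangle A_k .$$
By Lemma 1, the noise term has spectral norm at most $Cj\nu$, except with probability $2D^{-2}$.

By (1) and (3), $F_j$ is a centered sum with matrix variance at most $Dd_{j+1}^2/m_j$ and summands of norm at most $4D\sqrt r\,d_{j+1}/m_j$. By (G2), except with probability $D^{-2}$,
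$$\|F_j\|\le C\Big(\sqrt{\frac{Dn}{m_j}}+\frac{D\sqrt r\,n}{m_j}\Big)d_{j+1}\le\frac{Cj^2}{\sqrt r}d_{j+1}.$$

By (2), the centered summands of $(F_j)_T$ have Frobenius norm at most $6Drd_{j+1}/m_j$, and their second moments sum to at most $2Drd_{j+1}^2/m_j$. Thus (G2) gives $\|(F_j)_T\|_F\le d_{j+1}/4$, except with probability $2e^{-cm_j/(Dr)}$.

A union bound over $j\le J=O(\log n)$ shows that, with the stated probability, every round satisfies
$$\|E_j\|\le Cj^2\big(d_{j+1}/\sqrt r+\nu\big),\qquad\|(E_j)_T\|_F\le d_{j+1}/4+Cj\sqrt r\,\nu. \tag{15}$$

The projection $\mathcal P$ is nonexpansive. Theorem 2(b) with $\mu=\mu_0/j^4$ therefore gives, for $j\ge2$,
$$d_j^2\le\Big(\frac18+C\mu_0\Big)d_{j+1}^2+\frac{Cj^4}{\mu_0}r\nu^2 .$$
Fix $\mu_0$ so that the first coefficient is at most $1/4$. Theorem 2(a) gives $d_{J+1}^2\le C\kappa^2r\nu^2$, so
$$d_2^2\le Cr\nu^2\Big(4^{1-J}\kappa^2+\sum_{j\ge2}4^{2-j}j^4\Big)\le Cr\nu^2 .$$
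By (15), $\|E_1\|\le C\nu$.

Finally, $\mathcal P(B_1)=(B_1-tI)_+$, where $t$ makes the trace equal to one. Weyl's inequality gives $|t|\le\|E_1\|$ and $B_1\succeq-\|E_1\|I$. The projection thus moves each eigenvalue by at most $\|E_1\|$, and $\|\hat\rho-\rho^\star\|\le2\|E_1\|\le C\nu$. The other two bounds follow from (3) and $\|X\|_F^2\le\|X\|\|X\|_1$. ∎

## Appendix F. Proof of Theorem 4

Suppose first that $r\le D/2$ is a power of two. Write $\mathbb C^D=\mathbb C^{D/r}\otimes\mathbb C^r$.

**A hypercube of states.** Let $i=(a,R,\zeta)$ range over the nonzero basis labels $a$ of $\mathbb C^{D/r}$, the Pauli matrices $R$ on $\mathbb C^r$, and $\zeta\in\{1,\sqrt{-1}\}$. There are $d=2r(D-r)\ge Dr$ indices. Define the $D\times r$ isometries
$$V_0=|0\rangle\otimes I,\qquad V_i=\zeta|a\rangle\otimes R .$$
For $0<t\le1/5$, $\tau=t/\sqrt d$ and $\omega\in\{\pm1\}^d$, put
$$V_\omega=\tau\sum_i\omega_iV_i,\qquad\rho_\omega=\frac{(V_0+V_\omega)(V_0+V_\omega)^{\rm H}}{r(1+t^2)} .$$
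Since $\|V_\omega\|_F^2=rt^2$ and $V_0^{\rm H}V_\omega=0$, each $\rho_\omega$ is a state of rank $r$.

The matrices $T_i=V_iV_0^{\rm H}+V_0V_i^{\rm H}$ are mutually orthogonal. They satisfy $\|T_i\|_F^2=2r$ and $\langle T_i,\rho_\omega\rangle=2\tau\omega_i/(1+t^2)$. We may assume that $\hat\rho$ is Hermitian. With $\hat\omega_i=\operatorname{sign}\langle T_i,\hat\rho\rangle$, Bessel's inequality gives
$$\|\hat\rho-\rho_\omega\|_F^2\ge\frac{t^2}{rd}\,\#\{i:\hat\omega_i\ne\omega_i\}. \tag{16}$$

**Flipping one sign.** Let $\omega^i$ be $\omega$ with coordinate $i$ flipped, and let $V'=V_\omega-\tau\omega_iV_i$. Then
$$\rho_\omega-\rho_{\omega^i}=\frac{2\tau\omega_i}{r(1+t^2)}(T_i+\Xi_i),\qquad \Xi_i=V'V_i^{\rm H}+V_iV'^{\rm H}.$$
Here $\Xi_i$ is orthogonal to $T_i$, and $\|\Xi_i\|_F^2\le4rt^2$.

Call a Pauli matrix *special* if it has the form $W'\otimes I$ with $W'$ diagonal. Its expectation in $\rho_\omega$ does not depend on $\omega$, because each block of $V_\omega$ has a fixed Frobenius norm. Every other Pauli matrix is orthogonal to $V_0V_0^{\rm H}$, so its expectation has modulus at most $2t+t^2\le1/2$.

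The Kullback–Leibler divergence between two signs with means $y,y'$ is at most $(y-y')^2/(1-y'^2)$. Given the settings, the divergence between the data under $\omega$ and under $\omega^i$ therefore satisfies
$$\mathrm{KL}_i\le\frac{16\tau^2M}{3r^2}\sum_{k=1}^K\langle A_k,T_i+\Xi_i\rangle^2. \tag{17}$$

**Fano's inequality.** Let $\omega$ be uniform. Let $\mathcal S$ be a set of indices determined by the settings, with $\operatorname{Var}|\mathcal S|\le\bar m:=\mathbb E|\mathcal S|$. Put $h=\max_i\mathbb E[\mathrm{KL}_i\mid i\in\mathcal S]$.

Condition on the settings. Since the signs are independent, the mutual information satisfies
$$I(\omega_{\mathcal S};\hat y)\le\sum_{i\in\mathcal S}I(\omega_i;\hat y\mid\omega_{-i})\le\sum_{i\in\mathcal S}\mathbb E_\omega\mathrm{KL}_i .$$
A Hamming ball of radius $|\mathcal S|/4$ has uniform measure at most $e^{-|\mathcal S|/8}$. By Fano's inequality, the probability of making at most $|\mathcal S|/4$ errors on $\mathcal S$ is at most $8\big(I(\omega_{\mathcal S};\hat y)+\ln2\big)/|\mathcal S|$.

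Chebyshev's inequality gives $\mathbb P(|\mathcal S|<\bar m/2)\le4/\bar m$. Averaging over the settings and using (16),
$$\mathbb P\Big(\|\hat\rho-\rho_\omega\|_F^2\ge\frac{t^2\bar m}{8rd}\Big)\ge1-16h-\frac{16}{\bar m}. \tag{18}$$
The same bound then holds for some fixed $\omega$.

**Part (a).** Let $\mathcal S$ contain all indices. By (1) and (17), $h\le12t^2/(r\nu)^2$. With $t^2=c\min\{1,r^2\nu^2\}$, inequality (18) gives squared error at least $c\min\{1/r,r\nu^2\}$.

For arbitrary $r$, apply this at the largest power of two not exceeding $\min\{r,D/2,\max\{1,1/\nu\}\}$. The resulting bound is $c\min\{r\nu^2,\nu,1\}$.

**Part (b).** For $i=(a,R,\zeta)$, we have $\langle W'\otimes R',T_i\rangle\ne0$ exactly when $R'=R$ and $W'|0\rangle=\pm\zeta|a\rangle$. Of the $D/r$ Pauli matrices $W'$ that send $|0\rangle$ to a multiple of $|a\rangle$, half have a real multiplier and half an imaginary one. The indices thus define disjoint classes of settings, each of probability $\pi_0=1/(2Dr)$.

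Let $\mathcal S$ index the classes that are never drawn. These events are pairwise negatively correlated, since $(1-2\pi_0)^K\le(1-\pi_0)^{2K}$. Hence $\operatorname{Var}|\mathcal S|\le\bar m$. For $K\le(1-\eta)K_\star$,
$$\bar m=d(1-\pi_0)^K\ge\frac d2e^{-K/(2Dr)}\ge\frac12(Dr)^\eta .$$
Given $i\in\mathcal S$, the settings are independent and uniform outside class $i$, and $T_i$ drops out of (17). Therefore
$$h\le\frac{16\tau^2M}{3r^2}\cdot\frac{4rt^2K}{D(1-\pi_0)}\le\frac{29t^4}{(r\nu)^2}.$$
Taking $t^2=cr\nu$ in (18) proves (b).

**Part (c).** Let $\rho^\star=|a\rangle\langle a|\otimes I/r$, with $a$ uniform on $\{0,1\}^\ell$ and $\ell=\log_2(D/r)$. A special setting reveals one parity of $a$. Every other setting returns fair coin flips.

The number of special settings is binomial with mean $K/(Dr)\le(1-\eta)\ell$. For large $\ell$, it is at most $\ell-4$ with probability at least $0.99$. In that case at least $16$ values of $a$ remain equally likely. The corresponding states are at mutual distance $2$ in trace norm, so $\hat\rho$ is at distance less than $1$ from at most one of them. Since $0.99\cdot15/16>0.9$, part (c) follows. ∎

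## Appendix G. Auxiliary Materials

The constants in these known results are absolute. The *entropy integral* of a set is $\int_0^\infty\sqrt{\ln\mathcal N(u)}\,du$, where $\mathcal N(u)$ is its covering number at radius $u$.

**(G1) Matrix Chernoff** [20, Theorem 5.1.1]. Let $S$ be a sum of independent positive semidefinite $d\times d$ matrices of norm at most $b$, with $\mathbb ES=I$. Then $\mathbb E\|S\|\le e-1+b\ln d$. For $0<t<1$,
$$\mathbb P(\lambda_{\min}(S)\le t)\le d\,e^{-(1-t+t\ln t)/b}.$$

**(G2) Bernstein inequalities** [20, 21]. Let the $X_k$ be independent and centered, with norm at most $b$. For Hermitian $D\times D$ matrices with $\|\sum_k\mathbb EX_k^2\|\le\sigma^2$,
$$\mathbb P\Big(\Big\|\sum_kX_k\Big\|\ge t\Big)\le2D\exp\Big(-\frac{t^2}{2\sigma^2+2bt/3}\Big).$$
For vectors in a Hilbert space with $\sum_k\mathbb E\|X_k\|^2\le\sigma^2$, the same bound holds with prefactor $2$.

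**(G3) Entropy of the trace-norm ball** [4, Section 3.2]. In the norm $\max_W|\langle W,X\rangle|$, with $W$ ranging over all Pauli matrices, the unit trace-norm ball satisfies
$$\ln\mathcal N(u)\le\min\{Cn^4/u^2,\ 2D^2\ln(1+2/u)\},$$
and $\mathcal N(u)=1$ for $u\ge1$. Splitting the integral at $u=1/D$ bounds its entropy integral by $Cn^3$.

**(G4) Suprema of chaos processes** [19, Theorem 3.5]. Let $\mathcal M$ be a bounded set of matrices with entropy integral $\mathcal E$ in operator norm. For a vector $\varepsilon$ of independent random signs,
$$\mathbb E\sup_{X\in\mathcal M}\|X\varepsilon\|_2\le C\Big(\sup_{X\in\mathcal M}\|X\|_F+\mathcal E\Big).$$

**(G5) Talagrand's inequality** [22]. Let $\alpha=\sup_\phi|\sum_k(\phi(A_k)-\mathbb E\phi(A_k))|$ for i.i.d. $A_k$, where $|\phi|\le b$ and $\sum_k\mathbb E\phi(A_k)^2\le\sigma^2$ for all $\phi$ in the class. With probability at least $1-e^{-u}$,
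$$\alpha\le2\,\mathbb E\alpha+C(\sigma\sqrt u+bu).$$

## References

[1] Z. Qin, C. Jameson, Z. Gong, M. B. Wakin, Z. Zhu. Optimal allocation of Pauli measurements for low-rank quantum state tomography. arXiv:2411.04452.

[2] D. Gross, Y.-K. Liu, S. T. Flammia, S. Becker, J. Eisert. Quantum state tomography via compressed sensing. *Phys. Rev. Lett.* 105, 2010.

[3] D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inf. Theory* 57, 2011.

[4] Y.-K. Liu. Universal low-rank matrix recovery from Pauli measurements. *NIPS*, 2011. arXiv:1103.2816.

[5] S. T. Flammia, D. Gross, Y.-K. Liu, J. Eisert. Quantum tomography via compressed sensing: error bounds, sample complexity, and efficient estimators. *New J. Phys.* 14, 2012.

[6] Z. Qin, M. B. Wakin, Z. Zhu. Statistical and algorithmic foundations of probing quantum systems with compressive measurements: a review. arXiv:2605.27191.

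[7] V. Koltchinskii, D. Xia. Optimal estimation of low rank density matrices. *J. Mach. Learn. Res.* 16, 2015.

[8] D. Xia, V. Koltchinskii. Estimation of low rank density matrices: bounds in Schatten norms and other distances. *Electron. J. Stat.* 10, 2016.

[9] M. Guţă, J. Kahn, R. Kueng, J. A. Tropp. Fast state tomography with optimal error bounds. *J. Phys. A* 53, 2020.

[10] J.-F. Cai, Y. Jiao, Y. Li, X. Lu, J. Z. Yang, J. You. Online quantum state tomography via stochastic gradient descent. arXiv:2507.07601.

[11] E. Hariri. Optimal matrix completion. arXiv:2611.40571. H. Yan et al. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.

[12] E. J. Candès, Y. Plan. A probabilistic and RIPless theory of compressed sensing. *IEEE Trans. Inf. Theory* 57, 2011.

[13] A. D. McRae. Phase retrieval and matrix sensing via benign and overparametrized nonconvex optimization. arXiv preprint, 2025.

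[14] T. Strohmer, R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. *J. Fourier Anal. Appl.* 15, 2009.

[15] B. Delyon. Exponential inequalities for sums of weakly dependent variables. *Electron. J. Probab.* 14, 2009.

[16] S. R. Howard, A. Ramdas, J. McAuliffe, J. Sekhon. Time-uniform Chernoff bounds via nonnegative supermartingales. *Probab. Surv.* 17, 2020.

[17] C.-F. Chen, A. M. Dalzell, M. Berta, F. G. S. L. Brandão, J. A. Tropp. Sparse random Hamiltonians are quantumly easy. *Phys. Rev. X* 14, 2024.

[18] D. Liu, H. Weng. Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.

[19] F. Krahmer, S. Mendelson, H. Rauhut. Suprema of chaos processes and the restricted isometry property. *Comm. Pure Appl. Math.* 67, 2014.

[20] J. A. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 2015.

[21] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22, 1994.

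[22] O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334, 2002.
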